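# Graded quotients of ramification groups via the inverse function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Saito proved that the wild graded quotients of the Abbes–Saito ramification filtration are $\mathbf F_p$-vector spaces, and that total dimensions are integers, for every henselian discrete valuation field of residue characteristic $p>0$. We give a short elementary proof. Besides the defining property of the filtration and the classical case, it uses the order valuation of a regular local ring, the formal inverse function theorem, and an induction on the coefficients of a power series. We also give a short construction of Saito's characteristic form.

## 1. Introduction

Let $K$ be a henselian discrete valuation field whose residue field $F$ has characteristic $p>0$. Let $L/K$ be a finite Galois extension with group $G$. Let $(G^r)_{r\in\mathbf Q_{>0}}$ be the non-logarithmic ramification filtration of Abbes and Saito [AS1]. Put $G^{r+}=\bigcup_{s>r}G^s$ and $\mathrm{Gr}^rG=G^r/G^{r+}$.

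Let $V$ be a finite-dimensional representation of $G$ over a field of characteristic different from $p$. It has a slope decomposition $V=\bigoplus_{s\ge1}V^{(s)}$, with $V^{G^r}=\bigoplus_{s<r}V^{(s)}$ for $r>1$. Its total dimension is $\operatorname{dimtot}V=\sum_s s\dim V^{(s)}$.

The main theorem of [S] is the following.

**Theorem A** ([S, Theorem 4.3.1]).

1. *For every rational $r>1$, the group $\mathrm{Gr}^rG$ is abelian and killed by $p$.*
2. *For every $V$ as above, $\operatorname{dimtot}V$ is an integer.*

As in [S], we deduce it from a comparison with the classical case.

**Theorem B.** *There is a complete discrete valuation field $K'\supset K$, with ramification index $1$ and algebraically closed residue field, such that the inclusion $G'=\mathrm{Gal}(LK'/K')\subset G$ gives $G'^{\,r}=G^r$ for all rational $r>0$.*

We also reprove the second main result of [S]. Let $v$ be the normalized valuation of $K$, extended to an algebraic closure $\bar K\supset L$ with residue field $\bar F$. Let $\mathfrak m^r$ and $\mathfrak m^{r+}$ be the subsets of $\bar K$ defined by $v\ge r$ and $v>r$. Write $\mathbb L$ for the cotangent complex.

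**Theorem C** ([S, Theorem 4.3.3, Corollary 4.3.4]). *For rational $r>1$, the Abbes–Saito $\mathrm{Gr}^rG$-torsor, recalled in §4, is additive. It defines a canonical Galois-equivariant injection*

$$\mathrm{ch}:\mathrm{Hom}(\mathrm{Gr}^rG,\mathbf F_p)\longrightarrow \mathrm{Hom}_{\bar F}\bigl(\mathfrak m^r/\mathfrak m^{r+},\,H_1(\mathbb L_{\bar F/\mathcal O_K})\bigr).$$

### Previous results

For perfect $F$, Theorem A is classical [Se1]. Abbes and Saito raised the general problem in [AS1]. In [AS2] they proved commutativity when $p$ is not a uniformizer. Under the same restriction, Xiao [X1, X2] proved part 1, and part 2 for coefficients of characteristic zero, using $p$-adic differential equations. Saito gave a geometric treatment of part 1 in equal characteristic [S1], and then settled the general case in [S].

The simplest complete proof of Theorem A that I know of is the first proof in [S]. It has three stages.

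- It defines a tangent space by the cotangent complex, and builds a "tangentially dominant" extension $K'$ from a $p$-basis.
- It realizes $\mathrm{Gr}^rG$ as the group of a torsor over a vector space. This uses the reduced fibre theorem and the étaleness theorem [AS1, Theorem 7.2].
- It compares the torsors for $K$ and $K'$ through Artin–Schreier cohomology and pro-$p$ fundamental groups.

The proof of Theorem C in [S] also needs Néron desingularization, a ramified base change making $r$ an integer, a deformation of $L/K$, and a descent theorem for étaleness.

### What is new

The theorems are Saito's; the proofs are new, and they use no result of [S].

Our proof of Theorems A and B, given in §3, needs none of the three stages above. Write $\mathcal O_L$ locally as $\mathcal O_K[X_1,\dots,X_n]/(f_1,\dots,f_n)$. The argument rests on three observations.

1. Convergence of the formal inverse of the map $f$ bounds the ramification.
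2. Integrality of a power series can be tested on a single arc with generic tangent direction.
3. The order valuation at the closed point of $\operatorname{Spec}\mathcal O_L\subset\mathbf A^n_{\mathcal O_K}$ gives a field $K'$ whose classical ramification theory supplies such an arc.

The argument is the same in equal and mixed characteristic, including when $p$ is a uniformizer. It makes no finiteness assumption on $F$.

For Theorem C we do use the reduced fibre and étaleness theorems, because they define the torsor. The further reductions and deformation arguments of [S] are replaced by one congruence, formula (3) below, valid for all rational $r>1$.

Several ideas are borrowed. Passing to a generic extension with perfect residue field is due to Borger [B]. Radii of convergence, in the setting of differential modules, are central to the work of Xiao, who follows Kedlaya. Deducing additivity from invariance under generic translations is the strategy of [S].

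## 2. The filtration

Completion changes neither $G$ nor its filtration, so we assume that $K$ is complete. Let $\pi$ be a uniformizer of $K$ and $E$ the residue field of $L$. All valuations extend $v$ and are denoted by $v$. A bar over an element denotes its residue class. A polynomial or power series is *integral* if all its coefficients have valuation $\ge0$.

Let $K\subset M\subset L$, and let $a=(a_1,\dots,a_n)$, with $n\ge1$, generate the $\mathcal O_K$-algebra $\mathcal O_M$. Let $I_a\subset\mathcal O_K[X_1,\dots,X_n]$ be the ideal of relations. For rational $r>0$, consider the affinoid subdomain of the closed unit polydisc

$$U^r(a)=\{x:\ v(h(x))\ge r\text{ for all }h\in I_a\}.$$

"Component" always means geometric connected component. Components are unchanged by enlarging the complete algebraically closed ground field [C, §3.2].

We use the defining property of the filtration and its agreement with the classical one.

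**(F1)** [AS1, Theorem 3.3, Remark 3.5]. For $\sigma\in G$, the points $a$ and $\sigma a$ lie on the same component of $U^r(a)$ if and only if $\sigma a\in G^ra$.

**(F2)** [AS1, Proposition 3.7(3)]. If $F$ is perfect, then $G^r$ is the classical upper numbering group of index $r-1$. In particular, in that case $G^r=G^s$ for all $r<s$ sufficiently close to $s$.

The definition in [S] uses the components of a reduced special fibre of $U^r(a)$. These are the same components, by [AS1, Proposition 4.3].

The regular local ring $\mathcal O_M$ has dimension $1$. It is a quotient of the local ring of $\mathcal O_K[X]$ at the inverse image of $\mathfrak m_M$, which is regular of dimension $n+1$. So some $n$ elements $f=(f_1,\dots,f_n)$ of $I_a$ generate $I_a$ in that local ring. We call them *local equations* for $a$. Since $M/K$ is separable, $\Omega_{M/K}=0$, and so the Jacobian matrix of $f$ at $a$ is invertible over $M$.

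## 3. Proof of Theorems A and B

### 3.1. Generic arcs

Let $C$ be a valued extension field of $\bar K$. Call $u\in\mathcal O_C^n$ *generic* if no nonzero homogeneous polynomial over $\bar F$ vanishes at $\bar u$. This means that $\bar u_1\neq0$ and that the ratios $\bar u_i/\bar u_1$, for $i\ge2$, are algebraically independent. So it suffices to test polynomials over $E$.

**Lemma 1.** *Let $w(t)\in t\,\mathcal O_C[[t]]^n$ have generic derivative $w'(0)$, and let $\psi\in\bar K[[T_1,\dots,T_n]]$. If $\psi(w(t))$ is integral, then $\psi$ is integral.*

*Proof.* Write $\psi=\sum_d\psi_d$ with $\psi_d$ homogeneous of degree $d$. Assume by induction that $\psi_j$ is integral for $j<d$. Then

$$\psi(w(t))-\sum_{j<d}\psi_j(w(t))=\psi_d(w'(0))\,t^d+(\text{higher terms})$$

is integral, so $v(\psi_d(w'(0)))\ge0$. If $\psi_d$ were not integral, we could divide it by a coefficient of least valuation and reduce. This would give a nonzero homogeneous polynomial over $\bar F$ vanishing at $\overline{w'(0)}$, a contradiction. ∎

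### 3.2. The field $K'$

Suppose that $K'$ is a complete discrete valuation field with uniformizer $\pi$ and algebraically closed residue field. Every finite separable extension $N'/K'$ is then totally ramified. Hence, for a uniformizer $\varpi$ of $N'$,

$$\mathcal O_{N'}=\mathcal O_{K'}[\varpi]=\mathcal O_{K'}[Y]/(g),\qquad g\text{ Eisenstein}. \tag{1}$$

We allow $\deg g=1$.

**Lemma 2.** *Let $\alpha=(\alpha_1,\dots,\alpha_m)$ generate $\mathcal O_L$ over $\mathcal O_K$. There are a complete discrete valuation field $K'\supset K$, with uniformizer $\pi$ and algebraically closed residue field $F'$, and a $K$-embedding $\bar K\subset\bar K'$, with the following property.*

*Let $a$ be a subtuple of $\alpha$, of length $n$, that generates $\mathcal O_M$ for an intermediate field $M$. Let $f$ be local equations for $a$. Let $N'/K'$ be a finite separable extension containing $M$, with $\varpi$ and $g$ as in (1). Then there are $x,u\in\mathcal O_{K'}[Y]^n$ such that*

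$$x(\varpi)=a,\qquad f(x(Y))=g(Y)\,u(Y),\qquad u(\varpi)\text{ is generic}. \tag{2}$$

*Proof.* Let $(R,\mathfrak n)$ be the local ring of $\mathcal O_K[X_1,\dots,X_m]$ at the kernel of the map $X\mapsto\bar\alpha$ onto $E$. It is regular of dimension $m+1$, so $\operatorname{gr}_{\mathfrak n}R$ is a polynomial ring over $E$. Therefore

$$\operatorname{ord}(h)=\max\{j: h\in\mathfrak n^j\}$$

extends to a discrete valuation of $K(X_1,\dots,X_m)$. Since $R/\pi R$ is regular, $\operatorname{ord}(\pi)=1$.

Any extension of the residue field of a discrete valuation ring is realized by an extension of discrete valuation rings with the same uniformizer [M, Theorem 29.1]. Enlarge the residue field of $\operatorname{ord}$ to its algebraic closure $F'$ in this way, and complete. This defines $K'$. Write $\xi_i\in\mathcal O_{K'}$ for the image of $X_i$.

The rule $\bar\alpha_i\mapsto\bar\xi_i$ is an $F$-embedding $E\to F'$. The extension $E/F$ is normal and $G\to\operatorname{Aut}(E/F)$ is surjective [Se1, I, §7]. So we can choose the embedding $\bar K\subset\bar K'$ in such a way that $\bar\alpha_i=\bar\xi_i$ for all $i$.

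Now renumber so that $a=(\alpha_1,\dots,\alpha_n)$, and put $\xi=(\xi_1,\dots,\xi_n)$. The ring $R/(f)$ is a local ring of $\mathcal O_M[X_{n+1},\dots,X_m]$ at a closed point of the special fibre. It is therefore regular of dimension $m+1-n$. Hence $f_1,\dots,f_n$ are linearly independent in $\mathfrak n/\mathfrak n^2$, and so algebraically independent over $E$ in $\operatorname{gr}_{\mathfrak n}R$. Consequently, a form $P$ of degree $d$ over $R$ with nonzero reduction satisfies $\operatorname{ord}P(f)=d$. This says that $f(\xi)/\pi$ is generic.

Since $a\equiv\xi \bmod\varpi$, we can write $a=\xi+\varpi h(\varpi)$ with $h\in\mathcal O_{K'}[Y]^n$. Put $x(Y)=\xi+Yh(Y)$. Then $f(x(Y))$ vanishes at $\varpi$, so it equals $g(Y)u(Y)$ with $u\in\mathcal O_{K'}[Y]^n$. Setting $Y=0$ gives

$$u(\varpi)\equiv u(0)=f(\xi)/g(0)\pmod\varpi.$$

As $g(0)$ is $\pi$ times a unit, $u(\varpi)$ is generic. ∎

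### 3.3. Discs

**Lemma 3.** *Let $\varpi$ and $g$ be as in (1), and let $c\in\bar K'$ have valuation $r>0$.*

1. *There is $\rho\in\bar K'$ with $v(\rho)>0$ such that $b(Z)=g(\varpi+\rho Z)/c$ is integral with nonzero reduction. If $r>1$, then $v(\rho)>v(\varpi)$.*
2. *Suppose that $\varpi$ is the only root of $g$ on its component of $U^r(\varpi)$. Then there is an integral series $y(t)$ with $y(0)=\varpi$ and $g(y(t))=ct$.*

*Proof.* Let $\varpi_j$ be the roots of $g$. By Gauss's lemma, the least valuation of a coefficient of $g(\varpi+\rho Z)$ is

$$\sum_j\min\{v(\rho),\,v(\varpi-\varpi_j)\}.$$

As a function of $v(\rho)$, this is an increasing piecewise linear bijection of $\mathbf Q_{>0}$ onto itself. Choose $\rho$ so that its value is $r$. Then $r\le v(\rho)\deg g=v(\rho)/v(\varpi)$. This proves part 1.

The disc $\{\varpi+\rho Z: v(Z)\ge0\}$ is connected and lies in $U^r(\varpi)$. In the situation of part 2 it contains no other root, so $v(\varpi-\varpi_j)<v(\rho)$ whenever $\varpi_j\ne\varpi$. Thus $r=v(\rho\, g'(\varpi))$, and $b'(0)$ is a unit. Since $b(0)=0$, the polynomial $b$ has an integral compositional inverse $b^{-1}(t)$. Take $y(t)=\varpi+\rho\, b^{-1}(t)$. ∎

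### 3.4. Proof of Theorem B

Choose a tuple $\alpha$ in $\mathcal O_L$ that contains generators of $\mathcal O_M$ for each of the finitely many fields $K\subset M\subset L$. Take $K'$ from Lemma 2, and fix a rational $s>0$.

**The inclusion $G'^{\,s}\subset G^s$.** Apply Lemma 2 with $a=\alpha$ and $N'=LK'$. For every $h\in I_\alpha$, the polynomial $h(x(Y))$ vanishes at $\varpi$, so it is divisible by $g$ in $\mathcal O_{K'}[Y]$. Hence $x$ maps $U^s(\varpi)$ into $U^s(\alpha)$. It sends $\sigma\varpi$ to $\sigma\alpha$ for every $\sigma\in G'$. The inclusion follows from (F1).

**The inclusion $G^s\subset G'^{\,s}$.** By (F2), there is a rational $0<r<s$ with $G'^{\,r}=G'^{\,s}$. Let $M\subset L$ be the fixed field of this group. We must show that $G^s$ fixes $M$.

Choose a subtuple $a$ of $\alpha$ generating $\mathcal O_M$, local equations $f$ for it, and $c\in\bar K$ with $v(c)=r$. By the formal inverse function theorem, there is $\phi\in M[[T_1,\dots,T_n]]^n$ with

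$$\phi(0)=a,\qquad \phi(f(X))=X\quad\text{in }M[[X-a]]^n.$$

We claim that $\phi(cT)$ is integral. Apply Lemma 2 with $N'=MK'$. The group $G'^{\,r}$ fixes $N'$, so by (F1), $\varpi$ is the only root of $g$ on its component of $U^r(\varpi)$. Let $y(t)$ be the series given by Lemma 3, and put $w(t)=t\,u(y(t))$. By (2),

$$x(y(0))=a,\qquad f\bigl(x(y(t))\bigr)=c\,w(t),\qquad w'(0)=u(\varpi)\text{ is generic}.$$

Substituting $X=x(y(t))$ in $\phi(f(X))=X$ gives

$$\phi(c\,w(t))=x(y(t)).$$

The right side is integral. Lemma 1, applied to each coordinate of $\phi(cT)$, proves the claim.

On $U^s(a)$ we have $v(f_i/c)\ge s-r>0$. By the claim, $\phi(f(X))$ converges there to a tuple of analytic functions. This tuple has the same Taylor expansion at $a$ as $X$. The component of $a$ is a smooth connected affinoid, so its ring of functions is a noetherian domain and embeds in its completion at $a$. Thus $\phi(f(X))=X$ on the whole component.

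For $\sigma\in G^s$, the point $\sigma a$ lies on this component by (F1). Therefore

$$\sigma a=\phi(f(\sigma a))=\phi(0)=a,$$

and $\sigma$ fixes $M$. ∎

### 3.5. Proof of Theorem A

Let $r>1$. By Theorem B and (F2), $\mathrm{Gr}^rG$ is either trivial or a quotient $G'_i/G'_{i+1}$ of classical lower numbering groups with $i\ge1$. Such a quotient embeds in the additive group of $F'$ [Se1, IV, §2]. This proves part 1.

The number $\operatorname{dimtot}V$ depends only on the action of the groups $G^r$ with $r>1$. So Theorem B and (F2) give

$$\operatorname{dimtot}V=\dim V+\operatorname{Sw}(V|_{G'}),$$

where $\operatorname{Sw}$ is the classical Swan conductor. For coefficients of characteristic $0$, this conductor is an integer by Artin's theorem [Se1, VI, §2]. In characteristic $\ell\ne p$, it equals $\dim\operatorname{Hom}_{G'}(\mathrm{Sw}_{G'},V)$, where $\mathrm{Sw}_{G'}$ is the projective $\mathbf Z_\ell[G']$-module affording the Swan character [Se2, §§19.2–19.3]. This proves part 2. ∎

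## 4. The characteristic form

This section proves Theorem C. It is not needed for Theorems A and B.

### 4.1. The torsor

Fix a rational $r>1$. Replace $L$ by the fixed field of $G^{r+}$, and then $K$ by its maximal unramified extension in $L$. This does not change $\mathrm{Gr}^rG$ [AS1, Remark 3.5, Proposition 3.7]. Unramified extension and completion do not change $H_1(\mathbb L_{\bar F/\mathcal O_K})$ either, by the transitivity triangle for $\mathcal O_K\to F\to\bar F$. So we assume that $G^{r+}=1$ and that $E/F$ is purely inseparable. We may also assume $G^r\neq1$.

Let $a$ generate $\mathcal O_L$, with local equations $f$, and put $I=I_a$. Let $U$ be the component of $a$ in $U^r(a)$. Since $E/F$ is purely inseparable, every point of $U$ reduces to $\bar a$.

The reduced fibre theorem and the étaleness theorem give the following statement ([AS1, Theorems 4.2 and 7.2]; see also [S2, Proposition 3.2.10]).

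**(F3)** There is a finite separable extension $N/L$, containing an element $c$ of valuation $r$, with this property. The ring $A$ of functions on $U$ over $N$ of supremum norm at most $1$ is finite étale over $\mathcal O_N\langle T_1,\dots,T_n\rangle$, where $T=f/c$.

We obtain a connected finite étale covering

$$\theta:\bar U=\operatorname{Spec}(A\otimes_{\mathcal O_N}\bar F)\longrightarrow\mathbf A^n_{\bar F}.$$

By étaleness, its fibre over $0$ is identified with the set of zeros of $f$ on $U$. By (F1), this set is $G^ra$.

We check that $\theta$ is a $G^r$-torsor. Choose $\Pi\in\mathcal O_K[X]$ such that $\Pi(a)$ is a uniformizer of $L$. For $\sigma\in G^r$ we have $\sigma a\equiv a\bmod\mathfrak m_L$. So there is a polynomial map $\tilde\sigma=X+\Pi h_\sigma$ over $\mathcal O_K$ with $\tilde\sigma(a)=\sigma a$. The ideal $I$ is prime and does not contain $\Pi$, so for $h\in I$,

$$h\circ\tilde\sigma-h\in I\cap(\Pi)=\Pi I.$$

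Thus $\tilde\sigma$ preserves $U^r(a)$, and it preserves $U$ because $\sigma a\in U$. Since $\Pi$ vanishes on $\bar U$, the induced endomorphism of $\bar U$ lies over $\mathbf A^n$. It acts on the fibre over $0$ by $\tau a\mapsto\tau\sigma a$. An endomorphism of a connected étale covering is determined by its action on one fibre. Hence $\theta$ is Galois with group $G^r$.

A character $\chi:G^r\to\mathbf F_p$ pushes this torsor out to an Artin–Schreier covering $z^p-z=P_\chi(T)$. There is a unique such $P_\chi\in\bar F[T]$ in which no monomial is a $p$-th power; in particular it has no constant term. The map $\chi\mapsto P_\chi$ is additive. It is injective because $\bar U$ is connected.

**Proposition 4.** *Each $P_\chi$ is a linear form.*

This gives the additivity in Theorem C. Indeed, $G^r$ is an $\mathbf F_p$-vector space by Theorem A. For a basis $(\chi_j)$ of its dual, $\bar U$ is given by the equations $z_j^p-z_j=P_{\chi_j}(T)$. When these are additive, $\bar U$ is a smooth connected subgroup of a vector group over $\bar F$, hence is isomorphic to $\mathbf G_a^n$. Moreover $\theta$ is a homomorphism, and $G^r$ acts by translations by its kernel. This is what "additive" means in [S].

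### 4.2. Proof of Proposition 4

Apply Lemma 2 with $\alpha=a$ and $N'=NK'$. It gives $\varpi,g,x,u$ satisfying (2). Put $\eta=\overline{u(\varpi)}\in F'^{\,n}$.

**Step 1. Over $F'$, the torsor is invariant under translation by $\lambda\eta$ for every $\lambda\in F'$.**

Put $A'=A\hat\otimes_{\mathcal O_N}\mathcal O_{N'}$. The complete rings $\mathcal O_{K'}\langle T\rangle$ and $\mathcal O_{N'}\langle T\rangle$ have the same reduction $F'[T]$, so their categories of finite étale algebras are equivalent. Hence

$$A'=A_0\otimes_{\mathcal O_{K'}}\mathcal O_{N'}=A_0[Y]/(g)$$

for a finite étale $\mathcal O_{K'}\langle T\rangle$-algebra $A_0$.

The tuple of coordinate functions $X\in A'^{\,n}$ is congruent to $a=x(\varpi)$ modulo $\varpi$. This is because $A'/\varpi A'$ is reduced and every point of $U$ reduces to $\bar a$. So $X$ has a lift $\Phi\in A_0[Y]^n$ with $\Phi\equiv x(Y)\bmod Y$. Also lift $c$ to $\gamma=Y^k\varepsilon(Y)\in\mathcal O_{K'}[Y]$, with $k\ge1$ and $\varepsilon(0)$ a unit.

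The tuple $f(\Phi)-\gamma T-gu$ vanishes modulo $g$, because $f(X)=cT$. It vanishes modulo $Y$, because $f(x)=gu$. Since $Y$ is not a zero divisor modulo $g$, we get

$$f(\Phi)\equiv\gamma\,T+g\,u\pmod{Yg}. \tag{3}$$

Also, for every $h\in I$ we have $h(X)\in cA'$, and so $h(\Phi)\in(\gamma,g)$.

Take $\rho$ and $b$ from Lemma 3. Extend scalars to $N'(\rho)$ and substitute $Y=\varpi+\rho Z$. Then $g$ becomes $c\,b(Z)$, and $Y$ has reduction $0$. Since $v(\rho)>v(\varpi)$, the polynomial $\gamma/c$ becomes integral with reduction $1$.

It follows that $\Phi$ defines a morphism $U\times D\to U^r(a)$, where $D$ is the closed unit disc with coordinate $Z$. At $Z=0$ it is the inclusion of $U$, so by connectedness its image lies in $U$. Let $\mu:\bar U\times\mathbf A^1\to\bar U$ be its reduction, a morphism over $F'$. We have $\mu(q,0)=q$, and dividing (3) by $c$ gives

$$\theta(\mu(q,z))=\theta(q)+\bar b(z)\,\eta.$$

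For $\sigma\in G^r$, the maps $\mu(\sigma q,z)$ and $\sigma\mu(q,z)$ have the same composite with $\theta$ and agree at $z=0$. Since $\theta$ is finite étale and the source is connected, they are equal. So each $\mu(\cdot,z)$ is a map of torsors covering translation by $\bar b(z)\eta$.

Finally, $\bar b\neq0$ and $\bar b(0)=0$. Hence $\bar b$ is nonconstant and takes every value in $F'$. This proves Step 1.

**Step 2. Invariance forces linearity.**

Put $P=P_\chi$ and $\Delta_\lambda=P(T+\lambda\eta)-P(T)$. By Step 1, each $\Delta_\lambda$ has the form $Q^p-Q$ with $Q\in F'[T]$. So $\Delta_\lambda$ is killed by the additive maps

$$\Lambda_i(H)=\sum_{j\ge0}\bigl(\text{coefficient of }T_i^{p^j}\text{ in }H\bigr)^{1/p^j},$$

which satisfy $\Lambda_i(Q^p)=\Lambda_i(Q)$.

Suppose that $d=\deg P\ge2$. The leading form $P_d$ is not a $p$-th power, so $\partial_iP_d\ne0$ for some $i$. By genericity, $\partial_iP_d(\eta)\neq0$.

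The coefficient of $T_i$ in $\Delta_\lambda$ is $\partial_iP(\lambda\eta)-\partial_iP(0)$, which has degree exactly $d-1$ in $\lambda$. For $j\ge1$, the coefficient of $T_i^{p^j}$ has degree at most $d-p^j<d-1$. So, for large $e$, the function $\Lambda_i(\Delta_\lambda)^{p^e}$ is a polynomial in $\lambda$ of degree $p^e(d-1)>0$. It cannot vanish on all of the infinite field $F'$. This contradiction shows that $\deg P\le1$. ∎

### 4.3. End of the proof of Theorem C

Choose $a$ so that $da_1,\dots,da_n$ is a basis of $\Omega_{\mathcal O_L/\mathcal O_K}\otimes E$. Such a tuple generates $\mathcal O_L$. Indeed, $\mathcal O_L$ is finite and unramified over the local ring $\mathcal O_K[a]$, with purely inseparable residue extension, so the two rings are equal by Nakayama's lemma.

For this choice, the complex

$$\mathbb L_{\mathcal O_L/\mathcal O_K}=\Bigl[I/I^2\to\bigoplus_i\mathcal O_L\,dX_i\Bigr]$$

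has zero differential after tensoring with $\bar F$. So $f_1,\dots,f_n$ is a basis of

$$W=H_1(\mathbb L_{\mathcal O_L/\mathcal O_K}\otimes^{\mathbf L}\bar F)=\operatorname{Tor}_1^{\mathcal O_L}(\Omega_{\mathcal O_L/\mathcal O_K},\bar F).$$

The field $\bar F$ is a filtered union of local complete intersection $\mathcal O_L$-algebras, namely the finite extensions of $E$. Hence $H_2(\mathbb L_{\bar F/\mathcal O_L})=0$ [I, III, §3.2]. The transitivity triangle for $\mathcal O_K\to\mathcal O_L\to\bar F$ therefore embeds $W$ in $H_1(\mathbb L_{\bar F/\mathcal O_K})$.

By Proposition 4, we may define $\mathrm{ch}(\chi)$ as the linear map

$$\mathfrak m^r/\mathfrak m^{r+}\longrightarrow W,\qquad c\longmapsto P_\chi(f_1,\dots,f_n).$$

The map $\mathrm{ch}$ is additive and injective, because $\chi\mapsto P_\chi$ is.

It remains to check independence of the choices. Let $(a^*,f^*,c^*)$ be another choice. Write $a^*=h(a)$ for a polynomial map $h$ over $\mathcal O_K$, and write $f^*\circ h\equiv Jf\bmod I^2$ for a matrix $J$ over $\mathcal O_K[X]$. Then $\overline{J(a)}$ expresses the basis $f^*$ of $W$ in terms of $f$.

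The map $h$ sends $U$ to $U^*$ and $\sigma a$ to $\sigma a^*$. So it induces a map of $G^r$-torsors covering the linear map

$$T\longmapsto\overline{c/c^*}\;\overline{J(a)}\,T.$$

Thus $P_\chi$ is the pullback of $P^*_\chi$ by this linear map, and the two definitions of $\mathrm{ch}(\chi)$ agree. Galois equivariance follows by transport of structure. ∎
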